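\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\bar\lambda}
\newcommand{\ld}{\lambda}
\newcommand{\ra}{\bar\rho}
\newcommand{\rd}{\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\alpx}{\mathbf{x}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Gc}{G^{\mathrm{cyc}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\asc}{\mathsf{asc}}
\DeclareMathOperator{\des}{\mathsf{des}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\word}{\mathsf{word}}
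\DeclareMathOperator{\rib}{rib}

\begin{document}

\title{The exact range of $e$-positivity for Smirnov trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konvalinka and Tewari proved that the ascent-descent enumerator of Smirnov trees is $e$-positive. We give each of the eight types of internal node its own weight. The enumerator stays symmetric and Schur positive, and it is $e$-positive exactly when an explicit quadratic is nonnegative on a half-line. The same criterion governs a cyclic analogue. We also find all parent-child weightings of $k$-ary trees whose enumerator is symmetric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A Smirnov word is a word over the positive integers in which neighboring letters differ. Carlitz, Scoville and Vaughan \cite{CSV} expressed the enumerator of these words through elementary symmetric functions. Its refinement $Q(s,t)$ by ascents and descents is $e$-positive, and Shareshian and Wachs \cite{SW} placed this fact in their theory of chromatic quasisymmetric functions, where it is the case of a path. Positivity is now known for every natural unit interval graph: Hikita \cite{Hikita} treated the chromatic symmetric function, and the quasisymmetric refinement is proved in \cite{OpenAI}. Directed cycles were treated by Ellzey \cite{Ellzey} and by Alexandersson and Panova \cite{AP}. Vailaya \cite{Vailaya} treated the chromatic symmetric functions of all proper circular arc graphs.

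A second line of work replaces words by labeled binary trees. Gessel weighted their left ascents, left descents, right ascents and right descents by $\la,\ld,\ra,\rd$. For distinct labels he found a functional equation, of which proofs appear in \cite{Kalikow,Drake}. Gessel, Griffin and Tewari \cite{GGT} allowed repeated labels and proved Schur positivity. Konvalinka and Tewari \cite{KT} then introduced \emph{Smirnov trees}. In these, a node may share its label with a child only if it has two children and the left one has a larger label than the right one. They proved bijectively that the enumerator of Smirnov trees satisfies
\begin{equation}\label{eq:KT}
G=Q(\la\ra\,G+\la+\ra,\ \ld\rd\,G+\ld+\rd),
\end{equation}
and deduced that it is $e$-positive. We know of no later strengthening of this theorem. It suggests three questions, the last of which is raised in \cite[Section 5]{KT}.
\begin{enumerate}
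\item If the weight of a node need not be a product of edge weights, for which weights is the enumerator $e$-positive?
\item Is the rule for equal labels forced, and does it have a counterpart when nodes may have more children?
\item Is there a cyclic analogue?
\end{enumerate}

We answer all three. The \emph{type} of a node is a pair $LR$ with $L,R\in\{\circ,\ta,\td\}$, recording whether its left and right edges are absent, ascents or descents. Give leaves weight $1$, and give a node of any other type an arbitrary weight $y_{LR}$. From now on,
\[
G=\sum_{T\text{ Smirnov}}\alpx_T\prod_{v\in T}y_{\mathrm{type}(v)},
\]
where $\alpx_T$ has one factor $x_i$ for each node labeled $i$. The eight weights enter through five sums,
\[
\alpha=y_{\ta\circ}+y_{\circ\td},\quad
\beta=y_{\td\circ}+y_{\circ\ta},\quad
\gamma=y_{\ta\td},\quad
\delta=y_{\ta\ta}+y_{\td\td},\quad
\eps=y_{\td\ta}.
\]
The \emph{edge weights} of \cite{KT} are the special case
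\begin{equation}\label{eq:edge}
\alpha=\la+\rd,\quad \beta=\ld+\ra,\quad \gamma=\la\rd,\quad \delta=\la\ra+\ld\rd,\quad \eps=\ld\ra .
\end{equation}
Put
\begin{equation}\label{eq:pm}
p(z)=\alpha+\beta+\delta z,\qquad m(z)=(\alpha+\gamma z)(\beta+\eps z)+\gamma+\eps-\delta,
\end{equation}
and define polynomials $W_n(z)$ by $W_0=-z$, $W_1=1$ and $W_{n+1}=pW_n-mW_{n-1}$. For a partition $\pi$, let $\aut(\pi)$ be the product of the factorials of the multiplicities of its parts. Our first result extends \eqref{eq:KT} to all node weights.

\begin{theorem}\label{thm:equation}
We have $G=Q(s,t)$, where $s+t=p(G)$ and $st=m(G)$. In particular $G$ is symmetric. For $\pi=(\pi_1,\dots,\pi_\ell)$,
\begin{equation}\label{eq:coeff}
[e_\pi]\,G=\frac{(\ell-1)!}{\aut(\pi)}\,[z^{\ell-1}]\,W_{\pi_1}(z)\cdots W_{\pi_\ell}(z).
\end{equation}
\end{theorem}

In Subsection~\ref{subsec:cyclic} we define cyclic Smirnov trees and their enumerator $\Gc$. It specializes to the chromatic quasisymmetric functions of directed cycles. Our main result gives the whole range of $e$-positivity for both enumerators.

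\begin{theorem}\label{thm:range}
Let the node weights be nonnegative real numbers. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is $e$-positive.
\item[(ii)] $\Gc$ is $e$-positive.
\item[(iii)] $p(z)^2\geq 4m(z)$ for all $z\geq 0$.
\end{enumerate}
\end{theorem}

Write $\Delta=p^2-4m=\Delta_0+\Delta_1z+\Delta_2z^2$, so that
\begin{gather*}
\Delta_0=(\alpha-\beta)^2+4(\delta-\gamma-\eps),\qquad \Delta_2=\delta^2-4\gamma\eps,\\
\Delta_1=2\delta(\alpha+\beta)-4(\alpha\eps+\beta\gamma).
\end{gather*}
Condition (iii) says that $\Delta_0\geq0$, $\Delta_2\geq 0$ and $\Delta_1\geq-2\sqrt{\Delta_0\Delta_2}$. For edge weights, $\Delta$ is the square of a real polynomial. When the weights are indeterminates, we obtain the following.

\begin{theorem}\label{thm:coefficientwise}
\leavevmode
\begin{enumerate}
\item[(a)] The Schur coefficients of $G$ are polynomials in $\alpha,\beta,\gamma,\delta,\eps$ with nonnegative integer coefficients.
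\item[(b)] Use edge weights, with an extra factor $1+\theta$ for each node of type $\ta\ta$ or $\td\td$. Then the $e$-coefficients of $G$ and $\Gc$ are polynomials in $\la+\ra$, $\la\ra$, $\ld+\rd$, $\ld\rd$ and $\theta$ with nonnegative integer coefficients.
\end{enumerate}
\end{theorem}

The positivity theorem of \cite{KT} is part (b) for $G$ at $\theta=0$. This value is the threshold, since $e$-positivity fails for $-1\leq\theta<0$ when all edge weights are $1$. For $\beta=\delta=\eps=0$, part (a) is Gessel's theorem that the Smirnov word enumerator is Schur-$\gamma$-positive; see \cite{SW2}.

For the second question, consider any \emph{local rule} on labeled $k$-ary trees. This is a weighting in which the weight of a node depends only on which child positions are occupied and on how each child compares with the node. A rule is summarized by a polynomial $\Phi(A,Y,B)$, where $A$, $Y$ and $B$ mark smaller, equal and larger children.

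\begin{theorem}\label{thm:classification}
For every $k$, the enumerator of a local rule is symmetric if and only if one of the following holds.
\begin{enumerate}
\item[(a)] The rule is \emph{order-blind}: $\Phi$ is a polynomial in $Y$ and $A+B$.
\item[(b)] The rule is \emph{bilinear}: there are polynomials $a,b,c,\kappa$ such that
\[
\Phi=c(z)+a(z)A+b(z)B+\kappa(z)AB,\qquad z=A+Y+B.
\]
\end{enumerate}
\end{theorem}

It follows that the rule of \cite{KT} for equal labels is essentially forced (Corollary~\ref{cor:forced}). It also follows that $k$-ary edge weights extend to a symmetric local rule exactly when at most two positions distinguish ascents from descents (Corollary~\ref{cor:kary}).

Our proofs introduce the labels one at a time. For a bilinear rule, each label acts by a M\"obius transformation, and these transformations commute. This is a discrete form of the familiar Riccati equation for increasing binary trees \cite{BFS}. Neither the bijection of \cite{KT} nor the positivity theorems for graphs are used.

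\medskip
\textbf{Outline of the article:} Section~\ref{sec:background} sets up words, trees and local rules. In Section~\ref{sec:transfer} we solve every bilinear rule and derive the applications. Two arguments are postponed to Section~\ref{sec:details}: the necessity in Theorem~\ref{thm:classification}, and a noncommutative identity needed for Schur positivity. Section~\ref{sec:final} lists what remains open.

\section{Background}\label{sec:background}

We follow \cite{EC2} for symmetric functions and Lagrange inversion. Weights lie in a field $\Bbbk$ of characteristic zero, for example $\mathbb R$ or a field of rational functions. In proofs we restrict to labels $1,\dots,N$ with $N$ arbitrary. This loses nothing, because all identities are compatible with setting $x_N=0$.

\subsection{Words}
For a word $w=w_1\cdots w_n$, put $\alpx_w=x_{w_1}\cdots x_{w_n}$. An index $i<n$ is a descent if $w_i>w_{i+1}$, and an ascent otherwise. For $\omega\in\{0,1\}^{n-1}$, let $\rib_\omega$ be the sum of $\alpx_w$ over the words of length $n$ whose descents are the indices with $\omega_i=1$. This is a ribbon Schur function, so any product of such functions is Schur positive.

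Let $Q(s,t)$ be the sum of $s^{\asc(w)}t^{\des(w)}\alpx_w$ over nonempty Smirnov words. Put $q_0=0$ and $q_n=s^{n-1}+s^{n-2}t+\dots+t^{n-1}$. Then
\begin{equation}\label{eq:Q}
Q(s,t)=\frac{\sum_{n\geq1}q_ne_n}{1-st\sum_{n\geq1}q_{n-1}e_n};
\end{equation}
see \cite{SW,EW}. This is also the case $\Phi=1+tA+sB$ of Theorem~\ref{thm:transfer} below. Since $q_{n+1}=(s+t)q_n-st\,q_{n-1}$, the coefficients of $Q$ are polynomials in $s+t$ and $st$. This gives meaning to the substitution in Theorem~\ref{thm:equation}.

\subsection{Trees and local rules}\label{subsec:rules}
In a \emph{$k$-ary tree}, each node has $k$ ordered slots, and each slot is empty or holds a child. Trees are rooted, nonempty and labeled by positive integers. We compare nodes by their labels. The \emph{pattern} of a node is the word in $\{\circ,<,=,>\}^k$ recording whether each slot is empty or holds a smaller, equal or larger child.

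A \emph{local rule} gives every pattern a weight in $\Bbbk$, with weight $1$ for $\circ\cdots\circ$. Its \emph{enumerator} is the sum over all trees $T$ of $\alpx_T$ times the product of the weights of the nodes. Its \emph{polynomial} $\Phi(A,Y,B)$ is the weighted sum of the patterns, with $\circ,<,=,>$ replaced by $1,A,Y,B$.

Let $G$ be the enumerator of a rule, and let $Y_i$ be the contribution of the trees with root label $i$. Removing the root gives
\begin{equation}\label{eq:system}
Y_i=x_i\,\Phi\Big(\sum_{j<i}Y_j,\ Y_i,\ \sum_{j>i}Y_j\Big),\qquad G=\sum_iY_i .
\end{equation}
This system has a unique solution, so $G$ depends only on $\Phi$.

We decouple the system by treating $G$ as a parameter $z$. Put
\[
\Psi(U,V,z)=\Phi(V,\,U-V,\,z-U),
\]
and let $\tau_x(V)\in\Bbbk[V,z][[x]]$ be the unique solution $U$ of
\begin{equation}\label{eq:tau}
U=V+x\,\Psi(U,V,z).
\end{equation}
Define $U_0(z)=0$ and $U_i(z)=\tau_{x_i}(U_{i-1}(z))$. By \eqref{eq:system} and uniqueness,
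\begin{equation}\label{eq:fixed}
U_i(G)=Y_1+\dots+Y_i,\qquad\text{and in particular}\qquad U_N(G)=G.
\end{equation}

\subsection{Smirnov trees}
In a binary tree, a left edge is an \emph{ascent} if the child is at most the parent. A right edge is an ascent if the child is at least the parent. All other edges are \emph{descents}. The Smirnov condition allows an equal child in two situations only: as the left child of a node of type $\ta\td$, and as the right child of a node of type $\td\ta$. Giving weight $0$ to the forbidden patterns, we obtain a local rule with polynomial
\begin{equation}\label{eq:smirnov}
\Phi=1+\alpha A+\beta B+\gamma A(A+Y)+\delta AB+\eps B(B+Y).
\end{equation}
Since $A(A+Y)=zA-AB$ and $B(B+Y)=zB-AB$, this rule is bilinear, with
\begin{equation}\label{eq:abc}
c=1,\qquad a=\alpha+\gamma z,\qquad b=\beta+\eps z,\qquad \kappa=\delta-\gamma-\eps .
\end{equation}

\section{A transfer matrix and its applications}\label{sec:transfer}

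\subsection{The functional equation}
For an arbitrary bilinear rule, put
\[
M=\begin{pmatrix}a+\kappa z&c+bz\\ \kappa&b\end{pmatrix},\qquad
p=\tr M=a+b+\kappa z,\qquad m=\det M=ab-\kappa c,
\]
and let $W_n(z)=(1,-z)\,M^n\,(0,1)^{\mathsf T}$. Then $W_0=-z$ and $W_1=c$, and the Cayley--Hamilton theorem gives $W_{n+1}=pW_n-mW_{n-1}$. By \eqref{eq:abc}, this agrees with the notation of the introduction. Since $(1,-z)M=(a,c)$, we also have
\begin{equation}\label{eq:Wmatrix}
W_n=(a,c)\,M^{n-1}\,(0,1)^{\mathsf T}\qquad(n\geq1).
\end{equation}

\begin{theorem}\label{thm:transfer}
The enumerator of a bilinear rule satisfies
\begin{equation}\label{eq:GW}
G=\sum_{n\geq1}e_nW_n(G).
\end{equation}
It is symmetric, and its $e$-coefficients are given by \eqref{eq:coeff}.
\end{theorem}

\begin{proof}
Here $\Psi=c+aV+b(z-U)+\kappa V(z-U)$, so \eqref{eq:tau} is linear in $U$. With $d_i=1+x_i(b+\kappa U_{i-1})$, it reads
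\[
d_i\begin{pmatrix}U_i\\1\end{pmatrix}=(I+x_iM)\begin{pmatrix}U_{i-1}\\1\end{pmatrix}.
\]
The product of the matrices $I+x_iM$ is $\sum_{n\geq0}e_nM^n$. Apply it to $(0,1)^{\mathsf T}$ and multiply on the left by $(1,-z)$. This gives
\begin{equation}\label{eq:key}
d_1\cdots d_N\,\big(U_N(z)-z\big)=-z+\sum_{n\geq1}e_nW_n(z).
\end{equation}
Setting $z=G$ and using \eqref{eq:fixed} proves \eqref{eq:GW}.

Equation \eqref{eq:GW} determines $G$ as a power series in $e_1,e_2,\dots$. Regard these as indeterminates of degree one. By Lagrange inversion, the part of $G$ of degree $\ell$ is
\[
\frac1\ell\,[z^{\ell-1}]\Big(\sum_{n\geq1}e_nW_n(z)\Big)^{\ell}.
\]
The multinomial theorem now gives \eqref{eq:coeff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Write $p=s+t$ and $m=st$. When $c=1$,
\begin{equation}\label{eq:Wq}
W_n=q_n+mz\,q_{n-1}\qquad(n\geq1),
\end{equation}
because both sides satisfy the same recurrence and agree for $n=1,2$. Thus \eqref{eq:GW} reads $G=\sum_n q_ne_n+st\,G\sum_n q_{n-1}e_n$, with $s$ and $t$ taken at $z=G$. By \eqref{eq:Q}, this is $G=Q(s,t)$.
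\end{proof}

When $c=1$ we have the useful identity
\begin{equation}\label{eq:product}
1+pz+mz^2=(1+az)(1+bz).
\end{equation}
For the edge weights \eqref{eq:edge}, put
\begin{equation}\label{eq:st}
s_0=\la+\ra+\la\ra z,\qquad t_0=\ld+\rd+\ld\rd z .
\end{equation}
Then $p=s_0+t_0$. The right side of \eqref{eq:product} is
\[
(1+\la z)(1+\rd z)(1+\ld z)(1+\ra z)=(1+s_0z)(1+t_0z),
\]
so $m=s_0t_0$. This recovers \eqref{eq:KT}.

\begin{example}
For Smirnov trees,
\[
G=e_1+(\alpha+\beta)e_2+(\alpha^2+\alpha\beta+\beta^2+\delta-\gamma-\eps)e_3+(\alpha\beta+\gamma+\eps)e_{21}+\cdots .
\]
Formula \eqref{eq:coeff} replaces the sums over bleeding trees in \cite{KT}. For instance, the coefficient of $e_{321}$ is a sum over twelve such trees there, and here it is $2[z^2]W_3W_2$.
\end{example}

\subsection{Cyclic Smirnov trees}\label{subsec:cyclic}
A \emph{cyclic $k$-ary tree} is a finite connected structure of labeled nodes, each with $k$ ordered slots, in which \emph{every} node occupies exactly one slot. It therefore consists of one directed cycle, possibly a loop, with ordinary trees hanging from it. We mark one node, which may lie anywhere, and we identify isomorphic marked structures. Patterns and types are defined as before, so a local rule gives an enumerator $\Gc$ of marked cyclic trees. A \emph{cyclic Smirnov tree} is a cyclic binary tree that satisfies the Smirnov condition at every node.

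Let $\cD$ be the derivation that multiplies a series homogeneous of degree $n$ in the $x_i$ by $n$. It multiplies $e_\pi$ by $|\pi|$.

\begin{theorem}\label{thm:cyclic}
For a bilinear rule, put $H=\sum_{n\geq1}e_nW_n'(G)$. Then
\[
\Gc=-\cD\log(1-H)=\frac{\cD H}{1-H}.
\]
\end{theorem}

The proof combines the determinant method used for directed cycles in \cite{Ellzey,EW} with the interpretation of a Jacobian by functional digraphs, as in \cite{Gessel}.

\begin{proof}
Let $K_{ij}$ be the partial derivative with respect to $Y_j$ of the right side of the $i$th equation in \eqref{eq:system}. It enumerates a node labeled $i$ with a distinguished child labeled $j$, together with the trees in its other slots. The weight of the distinguished child is not included. Hence $\tr K^r$ enumerates unmarked cyclic trees with a cycle of length $r$ and a distinguished node on that cycle.

Applying $\cD$ adds a marked node. An automorphism that fixes a node also fixes its parent and children, so it is the identity. Therefore $\cD\tr K^r$ counts each marked cyclic tree with cycle length $r$ exactly $r$ times, and
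\[
\Gc=\cD\sum_{r\geq1}\frac{\tr K^r}{r}=-\cD\log\det(I-K).
\]

It remains to compute the determinant. Take variables $u_1,\dots,u_N$, set $u_0=0$, and put
\[
f_i=u_i-u_{i-1}-x_i\Psi(u_i,u_{i-1},z).
\]
Then $I-K$ is the Jacobian matrix of the functions $f_i|_{z=u_N}$ with respect to the differences $u_j-u_{j-1}$, evaluated at $u_j=U_j(G)$. Passing from these differences to the $u_j$ does not change the determinant.

Let $J=(\partial f_i/\partial u_j)$, let $g$ be the column vector $(\partial f_i/\partial z)$, and let $v$ be the row vector $(0,\dots,0,1)$. Everything below is evaluated at $z=G$ and $u_j=U_j(G)$. By the chain rule,
\[
\det(I-K)=\det(J+gv)=(\det J)(1+vJ^{-1}g).
\]
The matrix $J$ is lower triangular with diagonal entries $d_1,\dots,d_N$. Differentiating the identities $f_i(U_1(z),\dots,U_N(z),z)=0$ gives $vJ^{-1}g=-U_N'(G)$. So
\[
\det(I-K)=d_1\cdots d_N\,\big(1-U_N'(G)\big).
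\]
Now differentiate \eqref{eq:key} with respect to $z$ and set $z=G$. Since $U_N(z)-z$ vanishes there, the right side above equals $1-H$.
\end{proof}

\begin{example}
Take edge weights with $\la=\ld=0$. The cyclic Smirnov trees of nonzero weight are then the proper colorings of directed cycles. With $s=\ra$ and $t=\rd$, equation \eqref{eq:Wq} gives $W_n'=st\,q_{n-1}$, so
\[
\Gc=\frac{st\sum_n n\,q_{n-1}e_n}{1-st\sum_nq_{n-1}e_n}.
\]
This is Ellzey's formula \cite[Theorem 6.1]{Ellzey} for the chromatic quasisymmetric functions of directed cycles.
\end{example}

\subsection{$e$-positivity}
Let $\cS$ be a subsemiring of $\Bbbk$ containing $0$ and $1$.

\begin{lemma}\label{lem:positive}
Consider a bilinear rule.
\begin{enumerate}
\item[(a)] If $W_n\in\cS[z]$ for all $n\geq1$, then the $e$-coefficients of $G$ and $\Gc$ lie in $\cS$.
\item[(b)] The hypothesis of \textup{(a)} holds if $c=1$, $p=s+t+\eta z$ and $m=st-\eta$ for some $s,t,\eta\in\cS[z]$.
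\end{enumerate}
\end{lemma}

\begin{proof}
For (a), iterate \eqref{eq:GW} and then apply Theorem~\ref{thm:cyclic}. For (b), note that $W_n$ depends only on $c$, $p$ and $m$. We may therefore replace $(a,b,\kappa)$ by $(s,t,\eta)$. After this, all entries in \eqref{eq:Wmatrix} lie in $\cS[z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficientwise}\textup{(b)}]
The extra factor increases $\delta$ by $\eta=\theta(\la\ra+\ld\rd)$. By \eqref{eq:pm} and \eqref{eq:st}, we get $p=s_0+t_0+\eta z$ and $m=s_0t_0-\eta$. Apply Lemma~\ref{lem:positive} to the semiring generated by the five listed quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Assume (iii). We show that $W_n\in\Rp[z]$ for all $n\geq1$, which gives (i) and (ii) by Lemma~\ref{lem:positive}(a). If $\kappa\geq0$, this follows from \eqref{eq:Wmatrix}.

Suppose that $\kappa<0$. Then $m=ab-\kappa$ lies in $\Rp[z]$. By \eqref{eq:Wq}, it suffices to show that every $q_n$ lies in $\Rp[z]$. For this it is enough to find $f,g,h\in\Rp[z]$ with $p=f+g$ and $m=fg-h$, because then
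\[
\sum_{n\geq0}q_{n+1}u^n=\frac1{1-pu+mu^2}
=\sum_{j\geq0}\frac{h^ju^{2j}}{(1-fu)^{j+1}(1-gu)^{j+1}} .
\]
Recall that $\Delta_0\geq0$, $\Delta_2\geq0$ and $\Delta_1\geq-2\sqrt{\Delta_0\Delta_2}$. If $\Delta_1\geq0$, take $f=g=p/2$ and $h=\Delta/4$. If $\Delta_1<0$, then $\Delta_0>0$, and $\zeta=-\Delta_1/(2\sqrt{\Delta_0})$ satisfies $0<\zeta\leq\sqrt{\Delta_2}\leq\delta$. Also $\sqrt{\Delta_0}\leq\alpha+\beta$, since $m(0)\geq0$. Hence
\[
f=\frac{p+\sqrt{\Delta_0}-\zeta z}{2},\qquad
g=\frac{p-\sqrt{\Delta_0}+\zeta z}{2},\qquad
h=\frac{(\Delta_2-\zeta^2)z^2}{4}
\]
lie in $\Rp[z]$. They satisfy $f+g=p$ and $fg-h=(p^2-\Delta)/4=m$.

Conversely, suppose that $\Delta(z_0)<0$ for some $z_0\geq0$. For $n\geq2$ and $j\geq0$ we have
\begin{equation}\label{eq:hooks}
[e_ne_1^j]\,G=[z^j]\,W_n,\qquad [e_ne_1^j]\,\Gc=(n+j)\,[z^j]\,W_n' .
\end{equation}
The first identity is \eqref{eq:coeff} with $W_1=1$. For the second, work modulo $e_n^2$ and all $e_i$ with $i\neq1,n$. Since $W_1'=0$, we then have $H=e_nW_n'(e_1)$ and $-\log(1-H)=H$.

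The recurrence for $W_n$ gives
\[
\Omega(u,z)\coloneqq\sum_{n\geq1}W_n(z)u^{n-1}=\frac{1+mzu}{1-pu+mu^2}.
\]
At $z=z_0$ the denominator has degree two in $u$ and has no real zero. So $\Omega(u,z_0)$ and $\partial_z\Omega(u,z_0)$ are rational functions of $u$ that vanish at infinity and have no real pole. By Pringsheim's theorem, such a function is zero if its Taylor coefficients are all nonnegative.

The first function is nonzero because $W_1=1$. For the second, the identity
\[
\Delta=(a-b+\kappa z)^2+4\kappa(1+bz)
\]
shows that $\kappa<0$, so $\gamma+\eps>0$. Since $W_2=a+b+abz$, we get $W_2'(z_0)\geq\gamma+\eps>0$, and the second function is nonzero too.

Thus $W_n(z_0)<0$ for some $n\geq2$, and $W_{n'}'(z_0)<0$ for some $n'\geq2$. Each of these two polynomials has a negative coefficient. By \eqref{eq:hooks}, neither $G$ nor $\Gc$ is $e$-positive.
\end{proof}

\begin{example}
In Theorem~\ref{thm:coefficientwise}(b), set all edge weights equal to $1$. Then $\Delta_0=8\theta$, so $e$-positivity fails for $-1\leq\theta<0$. At $\theta=-1$, the coefficients of $e_1,\dots,e_6$ in $G$ are $1,4,10,16,4,-80$.
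\end{example}

\begin{example}
Use nonnegative edge weights, but keep only the Smirnov trees in which no node has exactly one child. This sets $\alpha=\beta=0$ in \eqref{eq:edge}, and
\[
\Delta=4(\la-\ld)(\ra-\rd)+(\la\ra-\ld\rd)^2z^2 .
\]
The enumerator is therefore $e$-positive if and only if $(\la-\ld)(\ra-\rd)\geq0$.
\end{example}

\subsection{Schur positivity}
We now consider all labeled binary trees, Smirnov or not. Take noncommuting letters $\lf_0,\lf_1,\rt_0,\rt_1$ for left ascents, left descents, right ascents and right descents. If $T$ has subtrees $T'$ and $T''$, joined to the root by edges with letters $\lf_i$ and $\rt_j$, put
\[
\word(T)=\word(T')\,\lf_i\,\rt_j\,\word(T'').
\]
A missing subtree is omitted together with its letter. Let $F=\sum_T\alpx_T\word(T)$, where the $x_i$ are central.

\begin{theorem}\label{thm:noncomm}
Put $\sigma_j=\lf_j+\rt_j+\rt_jF\lf_j$ for $j=0,1$. Then
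\[
F=\sum_{n\geq1}\ \sum_{\omega\in\{0,1\}^{n-1}}\rib_\omega\,\sigma_{\omega_1}\cdots\sigma_{\omega_{n-1}} .
\]
\end{theorem}

The proof is in Subsection~\ref{subsec:noncomm}. With commuting letters, this is the ribbon equation of Gessel, Griffin and Tewari \cite{GGT}. They also give a noncommutative version and a refinement by the canopy, that is, by the sequence of left and right letters. We need to keep the position of every descent as well. It may be possible to extract this from their bijection, but we give a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:coefficientwise}\textup{(a)}]
By Theorem~\ref{thm:noncomm} and induction on the degree, the coefficient of each word in $F$ is a sum of products of ribbon Schur functions.

List the nodes of $T$ in inorder. The $i$th node has a left edge exactly when the $(i-1)$st letter of $\word(T)$ is $\lf_0$ or $\lf_1$. It has a right edge exactly when the $i$th letter is $\rt_0$ or $\rt_1$. In both cases that letter belongs to the edge in question. So $\word(T)$ determines the type of every node.

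Now weight \emph{all} labeled binary trees as follows. The types $\circ\td$, $\td\circ$, $\ta\td$, $\td\td$, $\td\ta$ get weights $\alpha,\beta,\gamma,\delta,\eps$, respectively. Leaves get weight $1$, and the three remaining types get weight $0$. This local rule has the polynomial \eqref{eq:smirnov}, so its enumerator is $G$. Hence $G$ arises from $F$ by replacing each word with $0$ or with a monomial in $\alpha,\beta,\gamma,\delta,\eps$. The claim follows.
\end{proof}

\subsection{Other rules and larger arity}
We draw two consequences from Theorem~\ref{thm:classification}. The first shows that Theorem~\ref{thm:range} covers every comparable construction on binary trees.

\begin{corollary}\label{cor:forced}
Consider a local rule on binary trees with nonnegative real weights that is not order-blind. Suppose that it gives weight $0$ to every tree with at least two nodes whose labels are all equal. Then its enumerator is symmetric if and only if its polynomial has the form \eqref{eq:smirnov}. In that case the enumerator is $e$-positive if and only if $\Delta(z)\geq0$ for all $z\geq0$.
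\end{corollary}

\begin{proof}
Suppose that the enumerator is symmetric, so that the rule is bilinear. With the single label $1$, equation \eqref{eq:system} reads $G=x_1c(G)$, while $G=x_1$ by hypothesis. Hence $c=1$.

A bilinear polynomial with $c=1$ is determined by $\Phi(A,0,B)$. Indeed, $\Phi(z,0,0)=1+za(z)$ and $\Phi(0,0,z)=1+zb(z)$ determine $a$ and $b$, and then $\kappa$ is determined. On binary trees,
\[
\Phi(A,0,B)=1+\alpha A+\beta B+\gamma A^2+\delta AB+\eps B^2
\]
for some $\alpha,\beta,\gamma,\delta,\eps\geq0$. So $\Phi$ is \eqref{eq:smirnov}. The rest follows from Theorems~\ref{thm:equation} and~\ref{thm:range}.
\end{proof}

Gessel's statistics make sense on $k$-ary trees; see \cite{Tewari}. Give a child in slot $j$ weight $\xi_j$ if it is smaller than its parent, and weight $\chi_j$ if it is larger. A local rule \emph{extends} these edge weights if every pattern without an equal child receives the product of its edge weights.

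\begin{corollary}\label{cor:kary}
Let $k\geq2$. Some local rule extending the edge weights has a symmetric enumerator if and only if $\xi_j=\chi_j$ for all but at most two $j$. In that case the rule can be chosen so that the $e$-coefficients of $G$ and $\Gc$ lie in the semiring generated by the edge weights.
\end{corollary}

\begin{proof}
For any extension,
\[
\Phi(A,0,z-A)=\prod_{j=1}^k\big(1+\chi_jz+(\xi_j-\chi_j)A\big).
\]
The degree of this polynomial in $A$ is the number of $j$ with $\xi_j\neq\chi_j$. It is $0$ for an order-blind rule and at most $2$ for a bilinear one. This proves necessity.

Conversely, renumber the slots so that $\xi_j=\chi_j$ for $j\geq3$. On slots $1$ and $2$, use the Smirnov rule with edge weights $(\la,\ld,\rd,\ra)=(\xi_1,\chi_1,\xi_2,\chi_2)$. Write its polynomial as $\Phi_0=1+a_0A+b_0B+\kappa_0AB$. Give any child in a slot $j\geq3$ weight $\chi_j$. Finally, if slots $1$ and $2$ are both empty, forbid the first child to equal its parent.

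Define $\nu(z)$ and $\mu(z)$ by $\nu=\prod_{j\geq3}(1+\chi_jz)=1+z\mu$. The rule just described has polynomial
\[
\nu\Phi_0-\mu Y=1+(\nu a_0+\mu)A+(\nu b_0+\mu)B+\nu\kappa_0AB,
\]
so it is bilinear with $c=1$. With $s_0,t_0$ as in \eqref{eq:st}, put $s=\nu s_0+\mu$ and $t=\nu t_0+\mu$. Then $p=s+t$. By \eqref{eq:product},
\[
1+pz+mz^2=\nu^2(1+a_0z)(1+b_0z)=\nu^2(1+s_0z)(1+t_0z)=(1+sz)(1+tz),
\]
so $m=st$. Apply Lemma~\ref{lem:positive} with $\eta=0$.
\end{proof}

\section{The postponed proofs}\label{sec:details}

\subsection{Symmetric local rules}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Bilinear rules have symmetric enumerators by Theorem~\ref{thm:transfer}. For an order-blind rule, the right side of \eqref{eq:system} depends only on $x_i$, $Y_i$ and $G$. The system is then invariant under permutations of the labels, and so is $G$.

Now assume that $G$ is symmetric, and take $N=4$.

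\emph{Step 1: the maps $\tau_x$ commute.} By \eqref{eq:fixed} and the invariance of $G$ under exchanging $x_2$ and $x_3$,
\[
\tau_{x_4}\tau_{x_3}\tau_{x_2}\tau_{x_1}(0)=G=\tau_{x_4}\tau_{x_2}\tau_{x_3}\tau_{x_1}(0)\qquad\text{at }z=G.
\]
The map $\tau_{x_4}$ is injective, since $\tau_{x_4}(V_1)-\tau_{x_4}(V_2)$ is $V_1-V_2$ times a unit. Hence the power series
\[
\tau_{x_3}\tau_{x_2}(V)-\tau_{x_2}\tau_{x_3}(V)\in\Bbbk[[x_2,x_3,V,z]]
\]
vanishes when we substitute $z=G$ and $V=U_1(G)$. These two series have no constant term, and their linear parts are $x_1+x_2+x_3+x_4$ and $x_1$. The substitution is therefore an isomorphism onto $\Bbbk[[x_1,\dots,x_4]]$. So the displayed series is zero.

\emph{Step 2: a polynomial identity.} Suppress $z$ from the notation and put $P(V)=\Psi(V,V)$. This is nonzero because $\Phi(0,0,0)=1$. We have $\tau_x(V)=V+xP(V)+O(x^2)$. Extracting the coefficient of $x_3$ in Step 1, and writing $x=x_2$ and $U=\tau_x(V)$, we get
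\[
P(U)=P(V)\,\frac{\partial U}{\partial V}.
\]
Differentiating \eqref{eq:tau} gives $(1-x\Psi_U)\,\partial U/\partial V=1+x\Psi_V$, where subscripts denote partial derivatives. Thus $P(U)(1-x\Psi_U)=P(V)(1+x\Psi_V)$. Multiply by $\Psi$ and use $x\Psi=U-V$ to obtain
\begin{equation}\label{eq:pde}
\big(P(U)-P(V)\big)\Psi=(U-V)\big(P(U)\Psi_U+P(V)\Psi_V\big).
\end{equation}
The linear part of $U$ is $V+x$, so $U$, $V$ and $z$ are algebraically independent. Hence \eqref{eq:pde} is an identity in $\Bbbk[z][U,V]$.

\emph{Step 3: degrees.} Work over $\Bbbk(z)$. Let $P$ have degree $r$ and leading coefficient $g$. If $r=0$, then \eqref{eq:pde} gives $\Psi_U+\Psi_V=0$. So $\Psi$ is a polynomial in $U-V$ and $z$, and the rule is order-blind.

Suppose that $r\geq1$. Let $\Psi$ have degree $d$ in $U$, with leading coefficient $\psi(V)\neq0$. Compare the coefficients of $U^{r+d}$ in \eqref{eq:pde}. If $r\geq2$, we get $g\psi=gd\psi$, so $d=1$. If $r=1$, we get
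\[
g\psi=gd\psi+P(V)\psi'(V).
\]
The coefficient of $V^{\deg\psi}$ in this equation gives $1=d+\deg\psi$. In both cases $d\leq1$.

Equation \eqref{eq:pde} also holds for the polynomial obtained from $\Psi$ by exchanging $U$ and $V$. So $\Psi$ has degree at most one in $V$ as well. It is therefore a $\Bbbk[z]$-linear combination of $1$, $V$, $z-U$ and $V(z-U)$. Since $A=V$ and $B=z-U$, the rule is bilinear.
\end{proof}

\subsection{The noncommutative identity}\label{subsec:noncomm}

\begin{proof}[Proof of Theorem~\ref{thm:noncomm}]
Let $F_i$ be the contribution to $F$ of the trees with root label at most $i$, so that $F_0=0$ and $F_N=F$. Put
\[
L_i=1+F_i\lf_0+(F-F_i)\lf_1,\qquad R_i=1+\rt_0(F-F_i)+\rt_1F_i .
\]
Removing the root gives $F_i-F_{i-1}=x_iL_iR_{i-1}$. Direct expansion shows that, for every $i$,
\begin{align}
(\rt_0-\rt_1)L_i+R_i(\lf_0-\lf_1)&=\sigma_0-\sigma_1,\label{eq:conserved}\\
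R_i+(\rt_0-\rt_1)F_i&=1+\rt_0F.\label{eq:conserved2}
\end{align}
The series $L_i$ has constant term $1$, so we may put $X_i=L_i^{-1}F_i$. Since $L_i-L_{i-1}=(F_i-F_{i-1})(\lf_0-\lf_1)$, we have
\[
L_i(X_i-X_{i-1})=(F_i-F_{i-1})\big(1-(\lf_0-\lf_1)X_{i-1}\big).
\]
Cancel $L_i$ on the left, and then use \eqref{eq:conserved} and \eqref{eq:conserved2}:
\begin{align*}
X_i-X_{i-1}&=x_i\big(R_{i-1}-R_{i-1}(\lf_0-\lf_1)X_{i-1}\big)\\
&=x_i\big(R_{i-1}+(\rt_0-\rt_1)F_{i-1}-(\sigma_0-\sigma_1)X_{i-1}\big)\\
&=x_i\big(1+\rt_0F-(\sigma_0-\sigma_1)X_{i-1}\big).
\end{align*}
Now put $C_i=X_i(1+\lf_0F)$. Then $C_0=0$ and
\[
C_N=(1+F\lf_0)^{-1}F(1+\lf_0F)=F.
\]
Because $(1+\rt_0F)(1+\lf_0F)=1+\sigma_0F$, the differences $Z_i=C_i-C_{i-1}$ satisfy
\[
Z_i=x_i\big(1+\sigma_0(F-C_{i-1})+\sigma_1C_{i-1}\big)
=x_i\Big(1+\sigma_0\sum_{j\geq i}Z_j+\sigma_1\sum_{j<i}Z_j\Big).
\]
For given $\sigma_0$ and $\sigma_1$, the last system has a unique solution. In it, $Z_i$ enumerates the words $w$ that begin with $i$, where the weight of $w$ is $\alpx_w$ times the ordered product of a factor $\sigma_0$ for each ascent and $\sigma_1$ for each descent. Summing over $i$ gives the theorem, since $\sum_iZ_i=C_N=F$.
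\end{proof}

\section{Final remarks}\label{sec:final}
\begin{enumerate}
\item Konvalinka and Tewari also ask for tree analogues of graphs other than paths. We have treated directed cycles, but we have not found a natural analogue for general unit interval graphs. Such an analogue would presumably compare nodes that are not parent and child. Theorem~\ref{thm:classification} says nothing about those rules, nor about rules that depend on comparing siblings with each other beyond what their patterns determine.

\item Theorem~\ref{thm:transfer} gives the $e$-expansion of every bilinear rule, and Lemma~\ref{lem:positive} gives sufficient conditions for positivity. We have an explicit necessary and sufficient condition only for binary trees with $c=1$. The case $c\neq1$ includes the enumerator of all labeled binary trees studied in \cite{GGT}.

\item We have not determined which order-blind rules are $e$-positive. A natural first case is $\Phi=(1+A+B)^2$, whose enumerator is the sum of the chromatic symmetric functions of all binary trees.
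\end{enumerate}

\begin{thebibliography}{00}

\bibitem{AP}
{\sc P.~Alexandersson and G.~Panova},
{\em LLT polynomials, chromatic quasisymmetric functions and graphs with cycles},
Discrete Math. 341 (2018), 3453--3482.

\bibitem{BFS}
{\sc F.~Bergeron, P.~Flajolet and B.~Salvy},
{\em Varieties of increasing trees},
CAAP '92, Lecture Notes in Comput. Sci. 581, Springer, 1992, 24--48.

\bibitem{CSV}
{\sc L.~Carlitz, R.~Scoville and T.~Vaughan},
{\em Enumeration of pairs of sequences by rises, falls and levels},
Manuscripta Math. 19 (1976), 211--243.

\bibitem{Drake}
{\sc B.~Drake},
{\em An inversion theorem for labeled trees and some limits of areas under lattice paths},
Ph.D. thesis, Brandeis University, 2008.

\bibitem{Ellzey}
{\sc B.~Ellzey},
{\em A directed graph generalization of chromatic quasisymmetric functions},
arXiv:1709.00454.

\bibitem{EW}
{\sc B.~Ellzey and M.~Wachs},
{\em On enumerators of Smirnov words by descents and cyclic descents},
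arXiv:1901.01591.

\bibitem{Gessel}
{\sc I.~Gessel},
{\em A combinatorial proof of the multivariable Lagrange inversion formula},
J. Combin. Theory Ser. A 45 (1987), 178--195.

\bibitem{GGT}
{\sc I.~Gessel, S.~Griffin and V.~Tewari},
{\em Labeled binary trees, subarrangements of the Catalan arrangements, and Schur positivity},
arXiv:1706.03055.

\bibitem{Hikita}
{\sc T.~Hikita},
{\em A proof of the Stanley--Stembridge conjecture},
arXiv:2410.12758.

\bibitem{Kalikow}
{\sc L.~Kalikow},
{\em Symmetries in trees and parking functions},
Discrete Math. 256 (2002), 719--741.

\bibitem{KT}
{\sc M.~Konvalinka and V.~Tewari},
{\em Smirnov trees},
Electron. J. Combin. 26(3) (2019), \#P3.22; arXiv:1901.10140.

\bibitem{OpenAI}
{\sc OpenAI},
{\em Elementary positivity of chromatic quasisymmetric functions},
preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{SW}
{\sc J.~Shareshian and M.~Wachs},
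{\em Chromatic quasisymmetric functions},
Adv. Math. 295 (2016), 497--551.

\bibitem{SW2}
{\sc J.~Shareshian and M.~Wachs},
{\em Gamma-positivity of variations of Eulerian polynomials},
arXiv:1702.06666.

\bibitem{EC2}
{\sc R.~Stanley},
{\em Enumerative Combinatorics}, vol.~2,
Cambridge University Press, 1999.

\bibitem{Tewari}
{\sc V.~Tewari},
{\em Gessel polynomials, rooks, and extended Linial arrangements},
J. Combin. Theory Ser. A 163 (2019), 98--117.

\bibitem{Vailaya}
{\sc A.~Vailaya},
{\em Proper circular arc graphs are $e$-positive},
arXiv:2609.33124.

\end{thebibliography}
\end{document}
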